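\documentclass[a4paper,12pt]{scrartcl}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setkomafont{disposition}{\normalfont\bfseries}
\setlist[enumerate,1]{label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cat}[1]{\mathsf{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Measures, sequences, dcpos:\\ The failure of Fubini's theorem for
$\tau$-smooth measures in Cartesian closed categories}
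\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the order of integration for $\tau$-smooth Borel probability measures in three Cartesian closed categories: sequential spaces, compactly generated spaces, and directed complete partial orders (dcpos). For every $p\in(0,1)$ we construct, in ZFC, such measures on two sequential Hausdorff spaces, together with an open subset of the compactly generated product whose sections all have measure $p$ in one direction and measure $1$ in the other. It follows that the monad of $\tau$-smooth probability measures is not commutative on sequential or on compactly generated spaces. It also follows that two continuous probability valuations on sober dcpos can fail to commute even though both extend to Borel measures. This answers a question of Ji, Xu, and Zhao.
\end{abstract}

\tableofcontents

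\section{Introduction}

Fubini's theorem expresses that two independent random choices may be made in either order. In categorical treatments of probability, it takes the form of the commutativity of a monad. On the category $\cat{Top}$ of topological spaces the situation is satisfactory. A Borel measure is \emph{$\tau$-smooth} if it takes directed unions of open sets to suprema. Ressel~\cite{ressel} showed that two $\tau$-smooth probability measures have a $\tau$-smooth product, which can be computed by integrating in either order, and Fritz, Perrone, and Rezagholi~\cite{FPR} showed that these measures form a commutative monad on $\cat{Top}$.

Whenever function spaces are needed, $\cat{Top}$ is replaced by a Cartesian closed category. Topologists use compactly generated or sequential spaces~\cite{steenrod,ELS}, while denotational semantics uses dcpos with their Scott topologies. In each of these categories the product has, in general, more open sets than the topological product. The additional open sets are not unions of open rectangles, so that the usual proof of Fubini's theorem does not reach them.

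For continuous valuations on dcpos, the question whether the theorem still holds goes back to Jones and Plotkin~\cite{JP}. It holds if one of the two valuations is point-continuous~\cite{JLMZ}, or is a continuous image of a valuation on a core-compact space~\cite{JMZ}. Very recently, Ji, Xu, and Zhao~\cite{JXZ} proved that it fails in general. One of their two valuations, however, is far from being a measure: it comes from a space on which a sequence of open sets of value one has empty intersection. This leaves the possibility that countable additivity restores the theorem. Accordingly they ask whether two continuous probability valuations on dcpos can fail to commute if \emph{both} extend to Borel measures~\cite[Section~9]{JXZ}.

In this paper we show that they can, and that the phenomenon is not peculiar to non-Hausdorff topology. For any $p\in(0,1)$, our main result (Theorem~\ref{main}) provides sequential Hausdorff spaces $X$ and $Y$, with $\tau$-smooth Borel probability measures $\mu$ and $\nu$, and an open subset $W$ of their compactly generated product such that
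\[
 \int_X\int_Y 1_W\,d\nu\,d\mu \;=\; p,
 \qquad\qquad
 \int_Y\int_X 1_W\,d\mu\,d\nu \;=\; 1 .
\]
Sets with unequal iterated integrals are familiar from Sierpi\'nski's example under the continuum hypothesis~\cite{sierpinski}. Here no axiom beyond ZFC is used, and the set is open in the product that the category prescribes.

The difficulty is a competition between two requirements. For $W$ to be open, the spaces should have few convergent sequences. For all open sets to be measurable and the measures to be $\tau$-smooth, they should have many. From~\cite{JXZ} we take the plan of intersecting a random closed subset of a compact group with small subgroups, and the combinatorial estimate behind it. The main new ingredient is a family of maps that extract infinitely many independent copies of the group from a single point. These make every open subset of $X$ measurable for an extension of Haar measure, which supplies the missing countable additivity. A second ingredient, a labelling of points by Bernstein sets, makes $Y$ Hausdorff.

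Section~\ref{sec_refine} gives a criterion, in terms of supports, for a measure to extend to a $\tau$-smooth measure on a finer sequential topology. Section~\ref{sec_small} contains the combinatorics, and Section~\ref{sec_spaces} constructs the two spaces. In Section~\ref{sec_fubini} we prove the main result and draw the consequences for the three categories. We do not know whether the spaces can be taken regular or the integrand continuous. We also do not address the other question in~\cite[Section~9]{JXZ}, which asks on which dcpos every valuation commutes with all others.

\section{Sequential refinements of a measure}\label{sec_refine}

Both of our spaces arise from a compact metrizable space by retaining only some of its convergent sequences. Topologies defined in this way are classical; see for example Dudley~\cite{dudley}. Both of our measures arise by declaring additional sets to be null, a method of extension due to Marczewski~\cite{szpilrajn}. In this section we determine when the two procedures fit together. Throughout the section, $T$ is a compact metrizable space and $\lambda$ is a Borel probability measure on it.

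\subsection{Convergence systems}

\begin{defn}[Convergence system]
A convergence system on $T$ is a set $\cA$ of convergent sequences, called \emph{admissible}, which contains the constant sequences and is closed under passing to subsequences. The space $T_\cA$ has the same points as $T$, and a set is closed in $T_\cA$ if it contains the limit of every admissible sequence of its elements.
\end{defn}

These sets are stable under intersections and, by passing to subsequences, under finite unions. The resulting topology is finer than that of $T$, and hence Hausdorff.

\begin{lemma}\label{systems}
Let $\cA$ be a convergence system on $T$.
\begin{enumerate}
\item Every admissible sequence converges in $T_\cA$, and $T_\cA$ is sequential.
\item\label{subseq} Every convergent sequence of $T_\cA$ has an admissible subsequence.
\item\label{compacta} Every compact subspace of $T_\cA$ is metrizable.
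\end{enumerate}
\end{lemma}

\begin{proof}
(a) If infinitely many terms of an admissible sequence lie in a closed set, then so does its limit. This gives convergence, and convergence implies that sequentially closed sets are closed.

(b) Let $x_j\to x$ in $T_\cA$. Since constant sequences are admissible, we may assume that $x_j\ne x$ for all $j$. The set $A$ of terms is then not closed, so some admissible sequence in $A$ has its limit outside $A$. The closure of $A$ in $T$ is $A\cup\{x\}$, so this limit is $x$. The admissible sequence therefore takes each value finitely often, and it has a subsequence in common with $(x_j)$.

(c) The continuous bijection $T_\cA\to T$ restricts to an embedding on each compact set.
\end{proof}

\subsection{Thin ideals and \texorpdfstring{$\tau$}{tau}-smoothness}

\begin{defn}[Thin ideal]
A $\sigma$-ideal $\cN$ of subsets of $T$ is \emph{thin} if it contains all $\lambda$-null sets and no compact set of positive measure.
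\end{defn}

By inner regularity, a thin ideal contains no Borel set of positive measure. Call $A\subseteq T$ \emph{$\cN$-measurable} if $A\mathbin{\triangle}B\in\cN$ for some Borel set $B$ of $T$, and put $\lambda_\cN(A)\coloneqq\lambda(B)$. The $\cN$-measurable sets form a $\sigma$-algebra, on which $\lambda_\cN$ is a well-defined probability measure whose null sets are the members of $\cN$.

A compact set $K\subseteq T$ is \emph{self-supporting} if every open subset of $T$ that meets $K$ meets it in positive measure. Every compact set contains a self-supporting one of the same measure, namely the support of the restriction of $\lambda$.

\begin{prop}\label{criterion}
Let $\cA$ be a convergence system and $\cN$ a thin ideal with the following two properties.
\begin{enumerate}
\item \emph{Measurability:} Every closed subset of $T_\cA$ is $\cN$-measurable.
\item \emph{Uniformity:} For every self-supporting $K\subseteq T$ there is $N_K\in\cN$ such that, for all closed subsets $Z$ of $T_\cA$,
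\[
 K\setminus Z\in\cN \quad\Longrightarrow\quad K\setminus Z\subseteq N_K .
\]
\end{enumerate}
Then $\lambda_\cN$ restricts to a $\tau$-smooth Borel probability measure on $T_\cA$.
\end{prop}

\begin{proof}
By (a), all Borel sets of $T_\cA$ are $\cN$-measurable. Let $(Z_i)$ be a downward directed family of closed sets with intersection $Z$, and put $c\coloneqq\inf_i\lambda_\cN(Z_i)$. We need to prove $\lambda_\cN(Z)\ge c$.

Choose a decreasing sequence $(Z_{i_n})$ whose measures tend to $c$, and a Borel set $B$ of $T$ that agrees with $\bigcap_n Z_{i_n}$ modulo $\cN$. Then $\lambda(B)=c$. By directedness we have $\lambda_\cN(Z_i\cap Z_{i_n})\ge c$ for all $i$ and $n$, and hence $B\setminus Z_i\in\cN$ for all $i$. Given $\varepsilon>0$, take a self-supporting $K\subseteq B$ with $\lambda(K)\ge c-\varepsilon$. By (b), all the sets $K\setminus Z_i$ lie in $N_K$, and so does their union $K\setminus Z$. Thus $\lambda_\cN(Z)\ge c-\varepsilon$.
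\end{proof}

\section{Small sets and a random closed set}\label{sec_small}

Ji, Xu, and Zhao~\cite[Section~4]{JXZ} introduced a $\sigma$-ideal of small subsets of a product of cyclic groups, generated by boxes of increasing widths. They paired it with a random closed set that contains each point with a fixed probability, but which can be steered away from small sets. We need these objects in a group that is isomorphic to its own countable power, in such a way that the coordinate projections preserve smallness. A projection loses resolution, and so we let the resolution of our boxes decrease while their width increases. Apart from this change, the section follows their argument. We include all proofs.

\subsection{Slots and modules}

Let $\N=\{0,1,\dots\}$. From now on, $T\coloneqq(\mathbb{Z}/2)^{\N\times\N}$ and $\lambda$ is its Haar measure. We call $x(n,-)$ the $n$th \emph{row} of $x\in T$, and we write $T_0$ for the countable subgroup of finitely supported elements.

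\begin{defn}[Slots and modules]
For $j\in\N$, the $j$th \emph{slot} of $x\in T$ is the element $\pi_jx\in T$ given by
\[
 (\pi_jx)(n,i)\;\coloneqq\;x\bigl(n,\,2^j(2i+1)-1\bigr).
\]
A \emph{module} is a subgroup of $T$ that contains $T_0$ and is mapped into itself by every $\pi_j$. The module generated by $A\subseteq T$ is denoted $\gen{A}$.
\end{defn}

Since $(j,i)\mapsto 2^j(2i+1)-1$ is a bijection $\N\times\N\to\N$, the map $(\pi_j)_j:T\to T^\N$ is an isomorphism of compact groups. In particular, the slots are independent and each has law $\lambda$. We write $\iota_jv$ for the element whose $j$th slot is $v$ and whose other slots vanish.

\subsection{Small sets}

Fix $p\in(0,1)$. Define $a_n\in(0,1)$ and $\delta_n>0$ by
\begin{equation}\label{an}
 (1-a_n)^{n+1}=(1-p)^{2^{-n-1}},\qquad\qquad \delta_n\coloneqq\frac{2^{-n}}{n+1}.
\end{equation}
We construct finite alphabets $\Lambda_n$ by recursion on $n$. Given $\Lambda_m$ for $m<n$, put $d_n\coloneqq\prod_{m<n}2^{|\Lambda_m|}$. Choose integer \emph{widths} $1=w_{n,0}\le\dots\le w_{n,n}$ such that, with $r_{n,k}\coloneqq(n+1)w_{n,k}$,
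\begin{equation}\label{widths}
 w_{n,k+1}\;\ge\;\max\bigl\{\,w_{n,k}^2,\;\; d_n\,r_{n,k}\,a_n^{-r_{n,k}}\,\delta_n^{-2}\,\bigr\}
 \qquad(k<n).
\end{equation}
Then, for $k\le n$, define the \emph{resolutions} and the alphabets by
\[
 \ell_{n,k}\coloneqq(n+1)^{n-k}\,w_{n,n},\qquad
 \Lambda_{n,k}\coloneqq\{k\}\times\{0,1\}^{\ell_{n,k}},\qquad
 \Lambda_n\coloneqq\bigcup_{k\le n}\Lambda_{n,k}.
\]
For $x\in T$, the letter $x[n,k]\in\Lambda_{n,k}$ consists of $k$ and the first $\ell_{n,k}$ entries of the $n$th row of $x$. For $k<n$, the letter $x[n,k]$ determines $x[n,k+1]$.

\begin{defn}[Small set]
A \emph{box of level $k$} is a set of the form
\[
 \{x\in T : x[n,k]\in S_n\text{ for all but finitely many }n\ge k\},
\]
where $S_n\subseteq\Lambda_{n,k}$ and $|S_n|\le w_{n,k}$. A subset of $T$ is \emph{small} if it is covered by countably many boxes.
\end{defn}

The small sets form a $\sigma$-ideal that contains all singletons.

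\begin{lemma}\label{small}
Let $A\subseteq T$ be small.
\begin{enumerate}
\item\label{smallnull} The set $A$ is $\lambda$-null.
\item\label{onelevel} There are boxes $Q_k$ of level $k$, for $k\in\N$, with $A\subseteq\bigcup_kQ_k$.
\item\label{smallspan} The module $\gen{A}$ is small.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a box of level $k$, the events $x[n,k]\in S_n$ are independent as $n$ varies. Each has probability at most $w_{n,k}2^{-\ell_{n,k}}\le w_{n,n}2^{-w_{n,n}}\le 1/2$. Hence boxes are null.

(b) Truncating letters shows that a box of level $k$ is contained in one of level $k+1$. We can therefore raise the boxes of a countable cover to distinct levels, and fill the remaining levels with empty boxes.

(c) The group $T_0$ lies in a box of level $0$. The sum of two boxes of level $k$ lies in a box of level $k+1$, because $w_{n,k}^2\le w_{n,k+1}$. The letter $(\pi_jx)[n,k+1]$ depends only on the first $2^{j+1}\ell_{n,k+1}$ entries of the $n$th row of $x$, so it is determined by $x[n,k]$ as soon as $n>k$ and $n+1\ge2^{j+1}$. Hence $\pi_j$ maps a box of level $k$ into a box of level $k+1$. It follows that the operation
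\[
 A\;\longmapsto\;A\cup T_0\cup(A+A)\cup\bigcup_j\pi_j(A)
\]
preserves smallness, and $\gen{A}$ is the union of its finite iterates.
\end{proof}

\subsection{Avoiding small sets}

Let $\Omega$ be the compact metrizable space of sequences $\omega=(\omega_n)$ with $\omega_n\subseteq\Lambda_n$. Let $\kappa$ be the probability measure under which each letter of $\Lambda_n$ belongs to $\omega_n$ with probability $a_n$, independently over all letters and all $n$. Our random closed set is
\[
 R_\omega\;\coloneqq\;\{x\in T : x[n,k]\notin\omega_n\text{ for all }n\text{ and all }k\le n\}.
\]
The relation $x\in R_\omega$ is closed in $T\times\Omega$. The letters $x[n,0],\dots,x[n,n]$ are distinct, so that \eqref{an} gives
\begin{equation}\label{hitprob}
 \kappa\{\omega : x\in R_\omega\}=1-p\qquad\text{for every }x\in T.
\end{equation}

The next lemma says that, when one conditions on the presence of a few letters, only a bounded set of letters matters. We prove it by the usual energy increment argument.

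\begin{lemma}[Compare Lemma~10 in \cite{JXZ}]\label{conditioning}
Let $\xi$ be a random subset of a finite set $\Lambda$, containing each element independently with probability $a\in(0,1)$. Let $h_1,\dots,h_d$ be $[0,1]$-valued functions of $\xi$, let $r\ge1$, and let $\delta>0$. Then there is $M\subseteq\Lambda$ with $|M|\le d\,r\,a^{-r}\delta^{-2}$ such that
\[
 \bigl|\,\E(h_i\mid I\subseteq\xi)-\E(h_i\mid I\cap M\subseteq\xi)\,\bigr|\;\le\;\delta
\]
for all $i$ and all $I\subseteq\Lambda$ with $|I|\le r$.
\end{lemma}

\begin{proof}
Let $\E_M$ be the conditional expectation given $\xi\cap M$, an orthogonal projection in $L^2$. Put $g_I\coloneqq a^{-|I|}1_{I\subseteq\xi}$. Then $\|g_I\|_2^2=a^{-|I|}$ and $\E_Mg_I=g_{I\cap M}$. The difference in the statement therefore equals
\[
 \E\bigl(h_i\cdot(\E_{M\cup I}-\E_M)g_I\bigr)\;=\;\E\bigl(g_I\cdot(\E_{M\cup I}-\E_M)h_i\bigr).
\]
If its absolute value exceeds $\delta$, the Cauchy--Schwarz inequality gives
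\[
 \|\E_{M\cup I}h_i\|_2^2-\|\E_Mh_i\|_2^2\;=\;\|(\E_{M\cup I}-\E_M)h_i\|_2^2\;>\;\delta^2a^r .
\]
Start from $M=\varnothing$, and replace $M$ by $M\cup I$ whenever such a violation exists. The quantity $\sum_i\|\E_Mh_i\|_2^2$ lies in $[0,d]$ and none of its summands ever decreases. Hence there are at most $d\,a^{-r}\delta^{-2}$ steps, each of which adds at most $r$ elements.
\end{proof}

\begin{prop}[Compare Lemma~11 in \cite{JXZ}]\label{avoid}
For every Borel set $B\subseteq\Omega$ with $\kappa(B)>0$ there is a small set $E$ with the following property: for every small set $A$, some $\omega\in B$ satisfies $R_\omega\cap A\subseteq E$.
\end{prop}

It is essential that $E$ is chosen before $A$. This is what will give the uniformity required in Proposition~\ref{criterion}.

\begin{proof}
We may assume that $B$ is compact. For a prefix $u=(\omega_0,\dots,\omega_{n-1})$, let $q(u)$ be the conditional probability of $B$ given $u$, and put $h_u(\xi)\coloneqq q(u,\xi)$ for $\xi\subseteq\Lambda_n$. Then $\E h_u=q(u)$. For each $k\le n$, apply Lemma~\ref{conditioning} to the $d_n$ functions $h_u$, with parameters $a_n$, $r_{n,k}$, and $\delta_n$. This produces sets $M_{n,k}\subseteq\Lambda_n$, and \eqref{widths} gives $|M_{n,k}|\le w_{n,k+1}$ for $k<n$. Consequently
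\[
 E_k\;\coloneqq\;\{x : x[n,k]\in M_{n,k}\text{ for all but finitely many }n\ge k\}
\]
lies in a box of level $k+1$, and $E\coloneqq\bigcup_kE_k$ is small.

Now let $A$ be small. Cover it by boxes $Q_k$ as in Lemma~\ref{small}\ref{onelevel}, with defining sets $S_{n,k}\subseteq\Lambda_{n,k}$, and put
\[
 I_n\;\coloneqq\;\bigcup_{k\le n}\,(S_{n,k}\setminus M_{n,k}).
\]
For fixed $n$, define $I^{(n)}\coloneqq I_n$ and $I^{(k-1)}\coloneqq I^{(k)}\cap M_{n,k}$ for $k=n,\dots,0$. By downward induction, $I^{(k)}\subseteq\bigcup_{i\le k}(S_{n,i}\setminus M_{n,i})$. Thus $|I^{(k)}|\le r_{n,k}$ and $I^{(-1)}=\varnothing$. Adding the $n+1$ estimates of Lemma~\ref{conditioning}, we obtain
\[
 \E(h_u\mid I_n\subseteq\xi)\;\ge\;q(u)-2^{-n}
\]
for every prefix $u$ of length $n$. Hence some $\xi\supseteq I_n$ satisfies $q(u,\xi)\ge q(u)-2^{-n}$.

Choose $N$ with $2^{1-N}<\kappa(B)$ and, by averaging, a prefix $u$ of length $N$ with $q(u)\ge\kappa(B)$. Extending it step by step as above, we obtain $\omega\in\Omega$ such that $\omega_n\supseteq I_n$ for all $n\ge N$ and $q$ is positive on every prefix of $\omega$. Since $B$ is closed, $\omega\in B$.

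Finally let $x\in A\setminus E$, say $x\in Q_k$. Then $x[n,k]\in S_{n,k}$ for all large $n$, while $x[n,k]\notin M_{n,k}$ for infinitely many $n$. So $x[n,k]\in I_n\subseteq\omega_n$ for some $n\ge\max(N,k)$, which means $x\notin R_\omega$.
\end{proof}

\section{Two \texorpdfstring{$\tau$}{tau}-smooth measures}\label{sec_spaces}

In~\cite[Section~3]{JXZ}, the topology of a compact group is refined so that all rational subspaces, taken modulo finitely supported elements, become closed. Haar outer measure is a continuous valuation on that space. But the group is a countable union of hyperplanes, and this prevents any extension to a measure~\cite[Proposition~8]{JXZ}. Modules behave differently. Given proper modules $L_0,L_1,\dots$, an element whose $j$th slot lies outside $L_j$ for every $j$ belongs to none of them. Our first space rests on a measure-theoretic form of this diagonal argument. Our second space is a Hausdorff counterpart of the dcpo of open sets used in~\cite[Section~5]{JXZ}.

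\subsection{The space \texorpdfstring{$X$}{X}}

\begin{defn}[The space $X$]
A sequence $(x_j)$ with limit $v$ in $T$ is admissible if $v\in\gen{x_i,x_j}$ whenever $i\ne j$. We let $X$ be the space defined by this convergence system. We let $\cN_X$ be the $\sigma$-ideal generated by the $\lambda$-null sets and by the sets
\begin{equation}\label{slotsets}
 \{x\in T : \pi_jx\notin V_j\text{ for all }j\},
\end{equation}
where $(V_j)$ is any sequence of subsets of $T$ whose outer measures satisfy $\inf_j\lambda^*(V_j)>0$.
\end{defn}

Since the $\pi_j$ are homomorphisms, $\cN_X$ is invariant under translations. The second half of the next proof is the standard argument that a product of sets of full outer measure has full outer measure.

\begin{lemma}\label{Xthin}
The ideal $\cN_X$ is thin.
\end{lemma}

\begin{proof}
Let $K$ be compact with $\lambda(K)>0$, and let $N_0,N_1,\dots$ be sets of the form \eqref{slotsets}, with $N_m$ given by $(V^m_j)_j$. By inner regularity we can shrink $K$ so as to avoid any given null set. It is therefore enough to find a point of $K$ outside all $N_m$.

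Partition $\N$ into infinite sets $J_m$, and use the slots to identify $T$ with $\prod_mT^{J_m}$. The $m$th component of any point of $N_m$ lies in
\[
 C_m\;\coloneqq\;\prod_{j\in J_m}(T\setminus V^m_j).
\]
A compact subset of $C_m$ is contained in the product of its projections, and its $j$th projection is a compact set of measure at most $1-\lambda^*(V^m_j)$. Since $J_m$ is infinite, that product is null. Hence every Borel set of positive measure in $T^{J_m}$ has a point outside $C_m$.

By Fubini's theorem for $\lambda$, we can now choose $u_m\in T^{J_m}\setminus C_m$ successively, in such a way that the section of $K$ over $(u_0,\dots,u_m)$ has positive measure for each $m$. The point $(u_m)_m$ is a limit of points of $K$. It thus belongs to $K$, and it belongs to no $N_m$.
\end{proof}

\begin{prop}\label{Xmeasure}
The measure $\lambda_{\cN_X}$ restricts to a $\tau$-smooth Borel probability measure $\mu$ on $X$.
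\end{prop}

\begin{proof}
We verify the two conditions of Proposition~\ref{criterion}, beginning with measurability. Let $O$ be open in $X$. For $D$ in a countable base of $T$, put
\[
 V_D\;\coloneqq\;\{v\in D : \text{every }x\in D\text{ with }v\in\gen{x}\text{ belongs to }O\}.
\]
These sets cover $O$. Indeed, if $v$ lies in none of them, then there are points $x_j\notin O$ with $x_j\to v$ in $T$ and $v\in\gen{x_j}$. This sequence is admissible, so $v\notin O$.

Let $U$ be the union of those $D$ for which $\lambda^*(V_D)>0$. Then $O\setminus U$ is covered by the remaining sets $V_D$, and so it is null. If $\lambda^*(V_D)>0$ and $x\in D\setminus O$, then no slot of $x$ lies in $V_D$, because all slots of $x$ lie in $\gen{x}$. Thus $D\setminus O$ is contained in a set of the form \eqref{slotsets}. Altogether $O\mathbin{\triangle}U\in\cN_X$.

We turn to uniformity, which holds with $N_K=\varnothing$. Let $K$ be self-supporting, let $Z$ be closed in $X$ with $K\setminus Z\in\cN_X$, and let $v\in K$. Take a decreasing base $(D_j)$ of open neighborhoods of $v$ in $T$. The Borel set $(K\cap D_j)+T_0$ has positive measure and is invariant under finite changes of coordinates, so it has measure one by the zero--one law. Moreover $(K\setminus Z)+T_0\in\cN_X$, since $T_0$ is countable. Hence the complement of $(Z\cap D_j)+T_0$ lies in $\cN_X$, as do its translates. By Lemma~\ref{Xthin} there is a single $z\in T$ with
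\[
 z+\iota_jv\;\in\;(Z\cap D_j)+T_0\qquad\text{for all }j.
\]
Choose $x_j\in Z\cap D_j$ congruent to $z+\iota_jv$ modulo $T_0$. Then $x_j\to v$ in $T$, and for $i\ne j$ we have
\[
 \pi_j(x_i+x_j)\;\in\;\pi_j(\iota_iv+\iota_jv)+T_0\;=\;v+T_0 .
\]
The sequence is therefore admissible, and $v\in Z$.
\end{proof}

\begin{remark}
Every module is closed in $X$. A compact subset of $X$ is separable by Lemma~\ref{systems}\ref{compacta}, so it lies in a countably generated module and is countable. Thus $\mu$ vanishes on compact sets, and it is not a Radon measure.
\end{remark}

\subsection{The space \texorpdfstring{$Y$}{Y}}

Let $\cL$ be the set of modules $\gen{A}$, where $A$ is a countable union of boxes. It has at most continuum many elements, all of them small by Lemma~\ref{small}\ref{smallspan}. Any countably many small sets lie in a common member of $\cL$.

Let $C\coloneqq\{0,1\}^\N$ carry the coin-tossing measure. By the classical construction of Bernstein, $C$ can be partitioned into continuum many sets, each of which meets every uncountable compact set. Hence we can fix a map $t\mapsto L(t)$ from $C$ to $\cL$ that takes \emph{every} value on \emph{every} compact set of positive measure. Let $\rho$ be the product of $\kappa$ and the coin-tossing measure on $\Omega\times C$. To each point $y=(\omega,t)$ we attach the small set
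\[
 F_y\;\coloneqq\;R_\omega\cap L(t).
\]

\begin{defn}[The space $Y$]
A sequence $(y_j)$ with limit $(\omega,t)$ in $\Omega\times C$ is admissible if $F_{y_j}\subseteq L(t)$ for all $j$. We let $Y$ be the space defined by this convergence system. We let $\cN_Y$ be the $\sigma$-ideal generated by the $\rho$-null sets and by the sets
\[
 N(L)\;\coloneqq\;\{(\omega,t) : L\not\subseteq L(t)\},\qquad L\in\cL .
\]
\end{defn}

In the following, $\overline{Z}$ denotes closure in the compact metrizable space $\Omega\times C$.

\begin{lemma}\label{Yclosed}
The ideal $\cN_Y$ is thin. For every closed subset $Z$ of $Y$ there is $L\in\cL$ with $\overline{Z}\setminus N(L)\subseteq Z$.
\end{lemma}

\begin{proof}
Any countably many sets of the form $N(L)$ are contained in a single one. After removing a null set by inner regularity, it thus suffices to show that no compact set $K$ of positive measure lies in one $N(L)$. Some section $\{t:(\omega,t)\in K\}$ has positive measure, and therefore contains a point $t$ with $L(t)=L$. Then $(\omega,t)\in K\setminus N(L)$.

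For the second claim, choose a countable set $Z_0\subseteq Z$ with $\overline{Z_0}=\overline{Z}$, and choose $L\in\cL$ containing $F_y$ for all $y\in Z_0$. Every point of $\overline{Z}\setminus N(L)$ is the limit of a sequence in $Z_0$, and any such sequence is admissible.
\end{proof}

The module $L$ in this lemma depends on $Z$. We remove the dependence using Proposition~\ref{avoid}, in the spirit of~\cite[Lemma~12]{JXZ}.

\begin{prop}\label{Ymeasure}
The measure $\rho_{\cN_Y}$ restricts to a $\tau$-smooth Borel probability measure $\nu$ on $Y$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{criterion} again. Measurability holds because a closed set $Z$ agrees with $\overline{Z}$ modulo $\cN_Y$.

For uniformity, let $K\subseteq\Omega\times C$ be self-supporting. Let $D$ range over those members of a countable clopen base of $\Omega\times C$ that meet $K$. Each $K\cap D$ has positive measure, and hence so does the Borel set
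\[
 B_D\;\coloneqq\;\bigl\{\omega : \{t:(\omega,t)\in K\cap D\}\text{ has positive measure}\bigr\}.
\]
Let $E_D$ be the small set that Proposition~\ref{avoid} assigns to $B_D$. Choose $L_K\in\cL$ containing all the $E_D$, and put $N_K\coloneqq N(L_K)$.

Suppose that $Z$ is closed in $Y$ and $K\setminus Z\in\cN_Y$. Then $Z$ meets every $K\cap D$, so $K\subseteq\overline{Z}$. By Lemma~\ref{Yclosed} there is $L\in\cL$ with $K\setminus N(L)\subseteq Z$. For each $D$, first choose $\omega\in B_D$ with $R_\omega\cap L\subseteq E_D$, and then choose $t$ with $(\omega,t)\in K\cap D$ and $L(t)=L$. The point $y_D\coloneqq(\omega,t)$ satisfies
\[
 y_D\in Z\cap D\qquad\text{and}\qquad F_{y_D}=R_\omega\cap L\subseteq L_K .
\]
Now let $y\in K\setminus N_K$. As $D$ runs through a decreasing neighborhood base at $y$, the points $y_D$ form an admissible sequence in $Z$ with limit $y$. Hence $y\in Z$, as required.
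\end{proof}

\section{The failure of Fubini's theorem}\label{sec_fubini}

For $W\subseteq X\times Y$, we write $W_x\subseteq Y$ and $W^y\subseteq X$ for its sections. If $W$ is sequentially open, then its sections are open, since $X$ and $Y$ are sequential. Moreover, the compact subsets of the Hausdorff space $X\times Y$ are metrizable by Lemma~\ref{systems}\ref{compacta}. So $W$ is sequentially open if and only if it meets every compact set in a relatively open set. The sequential product and the compactly generated product of $X$ and $Y$ therefore coincide, and we denote this space by $X\otimes Y$.

\subsection{The open set}

\begin{prop}\label{Wopen}
The set $W\coloneqq\{(x,y) : x\notin F_y\}$ is open in $X\otimes Y$.
\end{prop}

\begin{proof}
Suppose that $x_j\to x$ in $X$, that $y_j\to y=(\omega,t)$ in $Y$, and that $x_j\in F_{y_j}$ for all $j$. By two applications of Lemma~\ref{systems}\ref{subseq}, we may assume that both sequences are admissible. Since the relation $x\in R_\omega$ is closed in $T\times\Omega$, we have $x\in R_\omega$. Admissibility of $(y_j)$ gives $x_j\in L(t)$ for all $j$, and admissibility of $(x_j)$ then gives $x\in\gen{x_0,x_1}\subseteq L(t)$. Thus $x\in F_y$.
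\end{proof}

\begin{prop}\label{sections}
We have $\mu(W^y)=1$ for every $y\in Y$, and $\nu(W_x)=p$ for every $x\in X$.
\end{prop}

\begin{proof}
The complement of $W^y$ is the small set $F_y$, which is null by Lemma~\ref{small}\ref{smallnull}. Given $x$, choose $L\in\cL$ containing it. Outside the $\nu$-null set $N(L)$, the conditions $x\in F_{(\omega,t)}$ and $x\in R_\omega$ are equivalent. By \eqref{hitprob}, the complement of $W_x$ has measure $1-p$.
\end{proof}

Together with Propositions~\ref{Xmeasure} and~\ref{Ymeasure}, this establishes our main result.

\begin{thm}\label{main}
For every $p\in(0,1)$ there are sequential Hausdorff spaces $X$ and $Y$, with $\tau$-smooth Borel probability measures $\mu$ and $\nu$, and a set $W\subseteq X\times Y$ that is open in both the sequential and the compactly generated product, such that
\[
 \int_X\nu(W_x)\,d\mu(x)\;=\;p
 \qquad\text{and}\qquad
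 \int_Y\mu(W^y)\,d\nu(y)\;=\;1 .
\]
\end{thm}

\subsection{Consequences for probability monads}

We use the following result from~\cite[Section~4]{FPR}. For a topological space $Z$, let $PZ$ be the set of $\tau$-smooth Borel probability measures on $Z$, with the coarsest topology for which $m\mapsto m(U)$ is lower semicontinuous for each open $U$. Then $P$ is a monad on $\cat{Top}$. It acts on maps by pushforward, its unit assigns Dirac measures, and its multiplication sends $\Theta\in PPZ$ to the measure $B\mapsto\int m(B)\,d\Theta(m)$.

On the topological product, a $\tau$-smooth probability measure is determined by its values on open rectangles. This is no longer so on $X\otimes Y$.

\begin{cor}\label{twoproducts}
The formulas
\[
 m_1(B)\coloneqq\int_X\nu(B_x)\,d\mu(x),\qquad\qquad m_2(B)\coloneqq\int_Y\mu(B^y)\,d\nu(y)
\]
define distinct $\tau$-smooth Borel probability measures on $X\otimes Y$, both of which give every Borel rectangle $A\times A'$ the measure $\mu(A)\nu(A')$.
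\end{cor}

\begin{proof}
For $x\in X$, let $i_x:Y\to X\otimes Y$ be the continuous map $y\mapsto(x,y)$. If $U$ is open in $X\otimes Y$ and $x_j\to x$, then $U_x\subseteq\liminf_jU_{x_j}$, so Fatou's lemma gives $\nu(U_x)\le\liminf_j\nu(U_{x_j})$. As $X$ is sequential, $x\mapsto(i_x)_*\nu$ is a continuous map $X\to P(X\otimes Y)$. Pushing $\mu$ forward along it and applying the multiplication of $P$ yields $m_1$. The argument for $m_2$ is symmetric. The values on rectangles are immediate, and $m_1(W)\ne m_2(W)$.
\end{proof}

Let $\cat{C}$ be the category of sequential spaces or that of compactly generated spaces, and let $c:\cat{Top}\to\cat{C}$ be the coreflection, which refines the topology and leaves the points unchanged~\cite{ELS}. Transporting $P$ along this adjunction gives the monad $cP$ of $\tau$-smooth probability measures on $\cat{C}$.

\begin{cor}
The monad $cP$ has no commutative strength with respect to the Cartesian product of $\cat{C}$.
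\end{cor}

\begin{proof}
The unit axiom of a strength, together with naturality along maps from the one-point space, forces the strength to send $(x,m)$ to the pushforward of $m$ along $y\mapsto(x,y)$. The two composites in the definition of commutativity therefore send $(\mu,\nu)$ to $m_1$ and to $m_2$.
\end{proof}

\subsection{Consequences for dcpos}

A $\tau$-smooth Borel probability measure restricts to a continuous probability valuation on the open sets. The two have the same integrals of nonnegative lower semicontinuous functions, since both integrals are given by the formula $\int_0^\infty m\{f>s\}\,ds$. Two continuous valuations on dcpos \emph{commute} if the two iterated integrals agree for every Scott-open subset of the product order.

In Appendix~\ref{models}, we associate with each sequential Hausdorff space $Z$ a sober dcpo $DZ$ and a continuous inclusion $Z\to DZ$. We also show that $W$ is the trace on $X\times Y$ of a Scott-open set $\widehat{W}\subseteq DX\times DY$. The pushforwards of $\mu$ and $\nu$ along the inclusions are $\tau$-smooth Borel measures. By change of variables, their iterated integrals on $\widehat{W}$ are those of $\mu$ and $\nu$ on $W$. This answers the question of Ji, Xu, and Zhao.

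\begin{thm}\label{dcpomain}
For every $p\in(0,1)$ there are two sober dcpos, a continuous probability valuation on each, and a Scott-open subset of their product, such that both valuations extend to Borel probability measures on the Scott spaces and the two iterated integrals are $p$ and $1$.
\end{thm}

The value $p=0$ cannot occur, because the two iterated integrals of a Scott-open set always vanish together~\cite[Theorem~1(ii)]{JXZ}.

\begin{remark}
Theorem~\ref{dcpomain} also holds with complete lattices in place of sober dcpos. Push the two measures forward along the Scott-continuous maps $d\mapsto{\downarrow}d$ into the lattices of Scott-closed subsets of $DX$ and $DY$. The pairs $(A,A')$ of closed sets for which $A\times A'$ meets $\widehat{W}$ form a Scott-open set, because an open set meets the closure of a union only if it meets one of its members. This set pulls back to $\widehat{W}$.
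\end{remark}

\appendix

\section{A sober dcpo model of a sequential space}\label{models}

Representing a space by the maximal points of a dcpo, with compact sets as approximations, is a standard technique; see for example Zhao and Xi~\cite{ZX}. We give a version that uses only tails of convergent sequences, for which sobriety is easy to check.

Let $Z$ be a sequential Hausdorff space. Let $\Sigma$ be the set of convergent sequences $\sigma=(\sigma_m)$ in $Z$ whose terms are distinct from each other and from the limit $\sigma_\infty$.

\begin{defn}[The dcpo $DZ$]
Put $DZ\coloneqq Z\sqcup(\Sigma\times\N)$. Each element has an associated compact subset of $Z$, namely
\[
 K(z)\coloneqq\{z\},\qquad\qquad K(\sigma,n)\coloneqq\{\sigma_m : n\le m\le\infty\}.
\]
The strict inequalities of $DZ$ are $(\sigma,n)<(\sigma,m)$ for $n<m$, and $(\sigma,n)<z$ for $z\in K(\sigma,n)$.
\end{defn}

The points of $Z$ are maximal. A directed set without a greatest element is therefore an infinite subset of one chain $\{\sigma\}\times\N$, and its only upper bound is $\sigma_\infty$. So $DZ$ is a dcpo. An upper set is Scott open if and only if, whenever it contains $\sigma_\infty$, it contains some $(\sigma,n)$.

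\begin{lemma}
With respect to the Scott topology, the inclusion $Z\to DZ$ is continuous and $DZ$ is sober.
\end{lemma}

\begin{proof}
Let $U$ be Scott open. If $U\cap Z$ were not sequentially open, then, since $Z$ is Hausdorff, some $\sigma\in\Sigma$ would have its limit in $U$ and all its terms outside $U$. But $U$ contains some $(\sigma,n)$, and hence $\sigma_n$. This proves continuity.

For $O$ open in $Z$, the set $\{d:K(d)\subseteq O\}$ is Scott open. Hence distinct points of $Z$ have disjoint Scott neighborhoods, and an irreducible closed set $A\subseteq DZ$ contains at most one point of $Z$. Let $A'$ be the union of those intersections $A\cap(\{\sigma\}\times\N)$ that are finite. Any union of finite initial segments of distinct chains is Scott closed, so $A'$ is closed. If $A$ contains infinitely many elements of $\{\sigma\}\times\N$, then it contains $\sigma_\infty$.

If $A\cap Z=\{z\}$, it follows that $A={\downarrow}z\cup A'$, and irreducibility gives $A={\downarrow}z$. If $A\cap Z=\varnothing$, then $A=A'$. In this case irreducibility confines $A$ to a single chain, so that $A={\downarrow}(\sigma,n)$ for some $\sigma$ and $n$.
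\end{proof}

\begin{lemma}
Let $X$ and $Y$ be sequential Hausdorff spaces, and let $W\subseteq X\times Y$ be sequentially open. Then
\[
 \widehat{W}\;\coloneqq\;\{(d,e)\in DX\times DY : K(d)\times K(e)\subseteq W\}
\]
is Scott open in $DX\times DY$, and $\widehat{W}\cap(X\times Y)=W$.
\end{lemma}

\begin{proof}
The second claim holds by definition, and $\widehat{W}$ is an upper set because $K$ reverses the order. Scott openness in a product of two dcpos can be checked in each variable separately, and by symmetry we consider only the first.

Suppose that $(\sigma_\infty,e)\in\widehat{W}$, while $((\sigma,n),e)\notin\widehat{W}$ for all $n$. Then there are integers $m_n\ge n$ and points $y_n\in K(e)$ with $(\sigma_{m_n},y_n)\notin W$. A subsequence of $(y_n)$ converges to some $y\in K(e)$. Since the complement of $W$ is sequentially closed, we get $(\sigma_\infty,y)\notin W$, a contradiction.
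\end{proof}

\end{document}
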